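\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathcal N}
\newcommand{\alg}{\mathcal A}
\newcommand{\ind}[1]{\mathbb I\{#1\}}

\title{A Short Proof of the Minimax Lower Bound\\ for Online Stratified Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the online allocation of $n$ noisy evaluations of a function among $K$ strata whose variances are unknown. Carpentier and Munos showed that, on strata of equal measure, every algorithm has a worst-case pseudo-regret of order at least $K^{1/3}n^{-4/3}$. We give an elementary proof of this theorem, with constant $1/256$, for all $K\ge2$ and $n\ge 1$. It consists of an algebraic identity and a coupling, and its only probability estimate is a union bound. The same argument gives a lower bound for strata of unequal measure, and the lower bound on H\"older classes for arbitrary partitions.
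\end{abstract}

\noindent\textbf{Keywords:} Stratified sampling, Monte Carlo integration, minimax lower bounds, coupling.

\section{Introduction}

This paper is about the price of not knowing the variances in stratified Monte Carlo integration. A learner estimates the integral of a function $f$ over $[0,1]^d$ from $n$ queries, where a query at $x$ returns
\begin{equation}\label{eq:model}
f(x)+s(x)\epsilon .
\end{equation}
The noise $\epsilon$ is drawn afresh at each query. It is centered with unit variance, and its law may depend on $x$. The domain is divided into $K$ strata. An oracle would sample each stratum in proportion to its measure times its standard deviation \citep{neyman}. The learner has to discover these proportions while sampling, and its loss relative to the oracle is called the \emph{pseudo-regret}.

The algorithm MC-UCB \citep{cm11,cma15} allocates samples according to upper confidence bounds on the standard deviations. \citet{cm12} bound its pseudo-regret by $\tilde O(K^{1/3}n^{-4/3})$, and their main theorem is a matching lower bound $\Omega(K^{1/3}n^{-4/3})$. Their proof (Appendix~D of the arXiv version, to which we refer throughout) is the only one we know. It first restricts attention to algorithms that never sample certain strata too often. It then uses a counting argument and the Chernoff--Hoeffding inequality to find an environment in which many strata are misallocated, changes measure through the Kullback--Leibler chain rule, and finally expands the pseudo-risk around the oracle allocation. The later lower bounds of \citet{yzs} and \citet{ace} are different results: the first is of order $K/n^2$, and the second concerns the largest of the errors on the individual means.

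\paragraph{Contributions:}
\begin{itemize}
\item We prove the lower bound of Carpentier and Munos without any of these four steps (Theorem~\ref{th:main}). We write the pseudo-regret as a sum of nonnegative terms, one per stratum, and compare a stratum that always returns $0$ with one that rarely returns $1$. Until a $1$ appears, the algorithm behaves identically on both.
\item With minor changes, the proof applies to any partition (Theorem~\ref{th:weights}). This establishes a conjecture of \citet{cm12} whenever no stratum has measure above $1/2$. We also show that some such condition is needed.
\item The same argument gives their lower bound on H\"older classes, with no condition on the shape of the strata (Theorem~\ref{th:holder}).
\end{itemize}

Several ingredients are borrowed. From \citet{cm12} we keep the layout of the hard instances: half of the strata are fair coins, the others form a hypercube of Bernoulli parameters of order $(K/n)^{2/3}$, and the sample counts are compared with a threshold. Treating a hypercube one coordinate at a time is the method of \citet{assouad}. Identity~\eqref{eq:identity} below is a classical expression for the cost of a non-optimal allocation \citep[Chapter~5A]{cochran}. Hiding a rare outcome from the learner is an old device in lower bounds \citep[e.g.][]{ehkv}, and drawing all samples in advance is standard for bandits \citep{ls}. Our contribution is to combine them, with zero as one of the two parameter values. No outside result is used in the proofs.

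Section~\ref{s:setting} fixes the notation. Section~\ref{s:lower} contains the theorem and its complete proof. Section~\ref{s:ext} presents the two extensions.

\section{Setting}\label{s:setting}

We use the model of \citet{cm12}. A partition $\N$ of $[0,1]^d$ consists of measurable strata $\Omega_1,\dots,\Omega_K$ with Lebesgue measures $w_1,\dots,w_K>0$. An \emph{environment} specifies $f$, $s$ and the laws of the noise. At each of $n$ rounds, a possibly randomized algorithm $\alg$ chooses a stratum on the basis of its past observations, and receives the sample~\eqref{eq:model} at a uniformly distributed point of that stratum. Let $\sigma_k$ be the standard deviation of a sample from $\Omega_k$, and let $T_k$ be the final number of samples taken there, so that $\sum_kT_k=n$.

Set $\Sigma=\sum_kw_k\sigma_k$. The \emph{pseudo-risk} and the \emph{pseudo-regret} of $\alg$ are
\[
L_{n,\N}=\sum_{k=1}^K\frac{w_k^2\sigma_k^2}{T_k},
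\qquad
R_{n,\N}=L_{n,\N}-\frac{\Sigma^2}{n},
\]
where $\Sigma^2/n$ is the pseudo-risk of the oracle. We put $a/0=+\infty$ for $a>0$. We also put $0/0=0$, which is the convention most favorable to the algorithm.

In a \emph{Bernoulli environment}, the samples from $\Omega_k$ are Bernoulli with parameter $p_k$. This is model~\eqref{eq:model} with $f=p_k$ and $s=\sigma_k=\sqrt{p_k(1-p_k)}$ on $\Omega_k$.

\section{The lower bound}\label{s:lower}

\subsection{Statement and proof}

\begin{theorem}\label{th:main}
Let $K\ge2$ and $n\ge1$, and let $\N_K$ be any partition into $K$ strata of equal measure. For every algorithm there is a Bernoulli environment in which
\[
\E[R_{n,\N_K}]\ \ge\ \frac1{256}\,\frac{K^{1/3}}{n^{4/3}} .
\]
\end{theorem}

\begin{proof}
If $n<K$, some stratum is never sampled, so the pseudo-regret is infinite when all $p_k=1/2$. Assume $n\ge K$ and put $m=(n/K)^{2/3}\ge1$.

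\medskip\noindent\textbf{Step 1: One term per stratum.}
Expanding the squares and using $\sum_kT_k=n$ gives
\begin{equation}\label{eq:identity}
n^2R_{n,\N_K}=\sum_{k=1}^KD_k,
\qquad\text{where}\quad
D_k=\frac{(nw_k\sigma_k-\Sigma T_k)^2}{T_k}\ge0 .
\end{equation}

\noindent\textbf{Step 2: The environments.}
Take $p_k=1/2$ for odd $k$, and $p_k=\upsilon_k/(2m)$ with $\upsilon_k\in\{0,1\}$ for even $k$. Every $\sigma_k$ is at most $1/2$, with equality for at least half of the strata. Hence $1/4\le\Sigma\le1/2$ for every $\upsilon$. Let $k$ be even.
\begin{itemize}
\item[(a)] If $\upsilon_k=0$ and $T_k>m/2$, then $D_k=\Sigma^2T_k\ge m/32$.
\item[(b)] If $\upsilon_k=1$ and $T_k\le m/2$, then $\sigma_k^2\ge p_k/2=1/(4m)$. Thus $nw_k\sigma_k=m^{3/2}\sigma_k\ge m/2$, while $\Sigma T_k\le m/4$. So $D_k\ge(m/4)^2/(m/2)=m/8$.
\end{itemize}

\noindent\textbf{Step 3: Coupling.}
Fix an even $k$ and two environments $\upsilon,\upsilon'$ that differ only in that $\upsilon_k=0$ and $\upsilon'_k=1$. Run the algorithm in both, with the same internal randomness and the same sequence of samples in each stratum other than $k$. By a union bound, with probability at least $1-\frac m2\cdot\frac1{2m}=\frac34$, the first $\lfloor m/2\rfloor$ entries in the sequence of samples of stratum $k$ under $\upsilon'$ are all $0$, as they are under $\upsilon$.

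On this event the two runs coincide until the algorithm asks for one more sample from stratum $k$, if it ever does. So either $T_k>m/2$ in both runs, and (a) applies to the first, or $T_k\le m/2$ in both, and (b) applies to the second. Therefore
\begin{equation}\label{eq:pair}
\E_\upsilon[D_k]+\E_{\upsilon'}[D_k]\ \ge\ \frac34\cdot\frac m{32}.
\end{equation}

\noindent\textbf{Step 4: Averaging.}
For each even $k$ the environments split into such pairs, so the average of $\E_\upsilon[D_k]$ over all $\upsilon$ is at least $3m/256$. There are $\lfloor K/2\rfloor\ge K/3$ even indices. By~\eqref{eq:identity}, the average of $n^2\,\E_\upsilon[R_{n,\N_K}]$ is at least $Km/256=K^{1/3}n^{2/3}/256$, and some $\upsilon$ reaches this value.
\end{proof}

\subsection{General comments}

\paragraph{The origin of the rate:}
A stratum with small parameter $p$ looks constant for about $1/p$ samples, and the oracle gives it about $n\sqrt p/K$ samples. The two numbers agree when both are of order $m$. The algorithm must then either waste about $m$ samples on a constant stratum or starve a non-constant one. Each mistake costs about $m/n^2$.

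\paragraph{The condition $K\ge2$:}
With a single stratum the pseudo-regret is identically zero. The original statement also has to be read with $K\ge2$, and its proof uses an even number of strata.

\paragraph{Zero variances are not essential:}
In a Bernoulli environment, $\E[R_{n,\N_K}]$ is a finite sum, over histories, of a polynomial probability times a nonnegative lower semicontinuous function of $(p_1,\dots,p_K)$. It is therefore lower semicontinuous, and its supremum over $(0,1)^K$ equals its supremum over $[0,1]^K$.

\paragraph{The role of the noise:}
The same sample laws arise with $s=0$ and $f$ the indicator of a set that fills a fraction $p_k$ of each $\Omega_k$. Step~3 is unchanged if the two runs use the same sample points. The theorem thus holds for functions bounded by $1$ under any assumption on the law of $\epsilon$, such as the one used in the upper bound for MC-UCB.

\section{Two extensions}\label{s:ext}

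\subsection{Strata of unequal measure}

\citet[Section~4.3]{cm12} conjecture a lower bound of order $n^{-4/3}\sum_kw_k^{2/3}$ on an arbitrary partition. We obtain this bound with the largest stratum left out of the sum.

\begin{theorem}\label{th:weights}
Let $n\ge1$, and let $\N$ have strata of measures $w_1\ge\dots\ge w_K$. For every algorithm there is a Bernoulli environment in which
\[
\E[R_{n,\N}]\ \ge\ \frac3{512}\,\frac1{n^{4/3}}\sum_{k=2}^Kw_k^{2/3}.
\]
\end{theorem}

\begin{proof}
Repeat Steps 1--3, replacing $m$ in stratum $k$ by $m_k=(nw_k)^{2/3}$, and taking $p_k=\upsilon_k/(2\max(m_k,1))$ for even $k$. Since the weights are sorted, the odd strata have total measure at least $1/2$, so again $1/4\le\Sigma\le1/2$. Statement~(a) is unchanged, and so is~(b) when $m_k\ge1$. When $m_k<1$, the hypothesis of~(b) forces $T_k=0$ and $D_k=+\infty$. Step~3 needs only $p_k\le1/(2m_k)$, so \eqref{eq:pair} holds with $m_k$.

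The average of $n^2\,\E_\upsilon[R_{n,\N}]$ is therefore at least $\frac3{256}\sum_{k\text{ even}}m_k$. Because $m_{2j}\ge m_{2j+1}$, this last sum is at least $\frac12\sum_{k\ge2}m_k$.
\end{proof}

If $w_1\le1/2$, then $\sum_{k\ge2}w_k^{2/3}\ge(1-w_1)^{2/3}\ge w_1^{2/3}$, and the conjectured bound follows with constant $3/1024$.

For samples in $[0,1]$, the conjectured bound cannot hold with one constant for all partitions. Take $n\ge2$, $K=2$ and $w_2=1/n$, and sample the second stratum exactly once. Using $\Sigma\ge w_1\sigma_1$ and $\sigma_k\le1/2$, we get
\[
R_{n,\N}\le\frac1{4n(n-1)}+\frac1{4n^2}\le\frac1{n^2},
\]
whereas $n^{-4/3}\sum_kw_k^{2/3}\ge n^{-4/3}$.

\subsection{H\"older functions}

When the learner also chooses the partition, the benchmark becomes $\frac1n(\int s)^2$. \citet[Section~5.1]{cm12} state the following rate for partitions into convex strata of a common shape.

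\begin{theorem}\label{th:holder}
Let $0<\alpha\le1$ and $n\ge1$. For every finite measurable partition $\N$, chosen before sampling, and every algorithm, there is an environment with samples in $\{-1,0,1\}$, $f=0$ and $|s(x)-s(y)|\le\|x-y\|_2^\alpha$, in which
\[
\E[L_{n,\N}]-\frac1n\Big(\int_{[0,1]^d}s(x)\,dx\Big)^2\ \ge\ 2^{-d-14}\,n^{-\frac{d+4\alpha}{d+3\alpha}} .
\]
\end{theorem}

The proof, given in Appendix~\ref{app:holder}, applies the same four steps to small cubes in place of the strata. Multiplying the samples by $M$ gives the result for H\"older constant $M$, with an extra factor $M^2$. Like the original statement, Theorem~\ref{th:holder} places no condition on the law of $\epsilon$. Our samples are bounded, but the standardized noise $\epsilon$ is not uniformly sub-Gaussian.

\section{Conclusion}

The lower bound $K^{1/3}n^{-4/3}$ comes from a difficulty that is present in each stratum separately: a run of zeros does not show whether the variance is zero or merely small. Once the pseudo-regret is written as a sum over strata, a coupling turns this observation into a proof. We leave two questions.
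\begin{itemize}
\item Can the logarithmic gap between Theorem~\ref{th:main} and the guarantee of MC-UCB be closed?
\item What is the minimax rate on H\"older classes when the standardized noise is uniformly sub-Gaussian?
\end{itemize}

\appendix

\section{Proof of Theorem~\ref{th:holder}}\label{app:holder}

Let $h=1/(2\lceil n^{1/(d+3\alpha)}\rceil)$, so that $\frac14n^{-1/(d+3\alpha)}\le h\le n^{-1/(d+3\alpha)}$. Tile the half $\{x_1\le1/2\}$ of the domain with $h^{-d}/2$ closed cubes $B_j$ of side $h$, and put $\tau=2^{-d-3}nh^{d+\alpha}$. In all our environments, a sample at $x$ equals $+1$ or $-1$ with probability $s(x)^2/2$ each, and $0$ otherwise. Thus $f=0$ and $w_k\sigma_k^2=\int_{\Omega_k}s^2$. Write $S=\int s$.

\paragraph{Step 1: One term per cube.}
Define $t(x)=T_k/w_k$ for $x\in\Omega_k$, and let $U_j=\int_{B_j}t$. Then $\int t=n$ and $L_{n,\N}=\int s^2/t$. Expanding the square, and then applying the Cauchy--Schwarz inequality on each cube, we get
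\[
n^2\Big(L_{n,\N}-\frac{S^2}n\Big)=\int\frac{(ns-St)^2}{t}\ \ge\ \sum_jD_j,
\qquad
D_j=\frac{\big(n\int_{B_j}s-SU_j\big)^2}{U_j}.
\]

\paragraph{Step 2: The environments.}
Given bits $\upsilon_j\in\{0,1\}$, let $Z$ be the union of all the boundaries $\partial B_j$ and of the cubes $B_j$ with $\upsilon_j=0$. Set $s(x)=\operatorname{dist}(x,Z)^\alpha$, which satisfies the H\"older condition. On $B_j$ we have $s=\upsilon_j\operatorname{dist}(\cdot,\partial B_j)^\alpha\le h^\alpha$. For $x_1\ge1/2$ we have $s(x)=(x_1-1/2)^\alpha$. Hence $s\le1$ and $1/8\le S\le1$.
\begin{itemize}
\item[(a)] If $\upsilon_j=0$ and $U_j>\tau$, then $D_j=S^2U_j\ge\tau/64$.
\item[(b)] If $\upsilon_j=1$ and $U_j\le\tau$, integrating over the concentric cube of side $h/2$ gives $n\int_{B_j}s\ge n(h/2)^d(h/4)^\alpha\ge2\tau$. So $D_j\ge\tau$.
\end{itemize}

\paragraph{Step 3: Coupling.}
Let $\upsilon,\upsilon'$ differ only in that $\upsilon_j=0$ and $\upsilon'_j=1$. For each round $i$, draw independently a uniform point $x_{i,k}$ in every stratum, a uniform variable $V_i\in[0,1]$ and a fair sign $\xi_i$. In either environment, choosing stratum $k$ at round $i$ returns $\xi_i\ind{V_i<s(x_{i,k})^2}$. Both runs use the same internal randomness.

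Let $k_i$ be the stratum chosen at round $i$ under $\upsilon$, and let $u_i=|\Omega_{k_i}\cap B_j|/w_{k_i}$. In that run, $U_j=u_1+\dots+u_n$. Call round $i$ \emph{revealing} if $x_{i,k_i}\in B_j$ and $V_i<h^{2\alpha}$. The two runs make the same choices up to and including the first revealing round. Given the past and $k_i$, round $i$ is revealing with probability $u_ih^{2\alpha}$. By a union bound,
\begin{align*}
\P\big(\text{some round $i$ with $u_1+\dots+u_i\le\tau$ is revealing}\big)
&\le h^{2\alpha}\,\E\sum_iu_i\ind{u_1+\dots+u_i\le\tau}\\
&\le h^{2\alpha}\tau\le\tfrac1{16}.
\end{align*}
Outside this event, the choices agree up to and including the round at which the partial sum first exceeds $\tau$, or to the end if it never does. So $U_j>\tau$ holds in both runs or in neither. By (a) and (b), $\E_\upsilon[D_j]+\E_{\upsilon'}[D_j]\ge\frac{15}{16}\cdot\frac\tau{64}$.

\paragraph{Step 4: Averaging.}
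The average over $\upsilon$ of $n^2\big(\E_\upsilon[L_{n,\N}]-S^2/n\big)$ is at least
\[
\frac{h^{-d}}2\cdot\frac{15}{32}\cdot\frac\tau{64}
\ \ge\ 2^{-d-12}\,nh^\alpha
\ \ge\ 2^{-d-14}\,n^{1-\frac\alpha{d+3\alpha}} .
\]
Dividing by $n^2$ proves the theorem. \qed

\end{document}
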